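\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{\indent Theorem}
\newtheorem{lemma}{\indent Lemma}
\newtheorem{definition}{\indent Definition}

\newcommand{\renyi}{R\'{e}nyi }
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tset}{A_{\epsilon}^{n}}
\newcommand{\tprob}{P_{\epsilon}^{n}}
\newcommand{\cexp}{E_{\epsilon}^{n}}
\newcommand{\htheta}{\hat{\theta}}

\begin{document}
\title{A Simple Proof of MDL Risk Bounds for Supervised Learning and Lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof of Kawakita and Takeuchi's risk and regret bounds for supervised learning and for lasso with Gaussian random design is given, under the same conditions on the regularization coefficients. The known proof for lasso builds a code on a quantized parameter space, rounds the parameter at random, and bounds the Hessian matrix of the \renyi divergence. We replace these steps by one observation: unless the center of the $\ell_1$ penalty is already optimal, translating it along a suitable coordinate raises the penalized maximum by at least $\log 4p$. Only a second derivative in one variable is needed. Separately, we examine an explicit constant in the original lasso theorem, whose derivation treats the features as independent. For correlated features, we show that the regret bound is still true as stated. The conditional risk bound with that constant can fail, but it becomes true when the conditioning is removed.
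\end{abstract}

\section{Introduction}\label{intro}
Barron and Cover's theory (BC theory) \cite{BC} bounds the risk of a minimum description length (MDL) estimator by the redundancy of a two-stage code. Barron et al. \cite{BHLL} and Chatterjee and Barron \cite{CB} carried it over to continuous parameter spaces, including lasso \cite{Tib} with fixed design. Kawakita and Takeuchi \cite{KT} then treated random design by restricting the features to a typical set. Their results have two layers. Theorems 7 and 8 of \cite{KT} give risk and regret bounds for any penalty that has a property called $\epsilon$-risk validity. Theorem 10 of \cite{KT} applies them to lasso, and most of the labor goes into verifying that property. (All numbers and comments refer to the arXiv version \cite{KT}. We have not compared it with the later journal version \cite{KT20}.)

In this paper, we prove both layers from the definitions. The first takes a few lines by the standard argument of BC theory, and we claim no new idea there. Our contribution is the second. Instead of approximating every parameter by a codeword, we look only at a maximizer of a penalized function and move the center of the penalty. The first-order condition shows that each move gains $\log 4p$. Since there are only $2p$ possible moves, a geometric series finishes the proof. No randomized rounding, matrix inequality or verification of risk validity is required.

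One point in the statement for lasso needs attention. The argument of \cite{KT}, like ours, gives bounds in terms of the probability of the typical set. Theorem 10 of \cite{KT} replaces this probability by a product over the features, although they may be correlated. Our short proof recovers that form for independent features, and for arbitrary features whenever the product is at least $1/4$. An appendix settles the remaining case, which the proof in \cite{KT} does not cover. There we prove the stated regret bound, give a counterexample to the stated conditional risk bound, and prove the same risk bound for the unconditional expectation.

Section \ref{setting} fixes the notation and Section \ref{earlier} reviews the earlier proof. The results are stated in Section \ref{main}, and the short proof occupies Section \ref{proofs}. Section \ref{conclusion} concludes the paper.

\section{Penalized Likelihood in Supervised Learning}\label{setting}
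The data $(x^n,y^n)$ have density $q_*(x^n)p_*(y^n|x^n)$ and need not be i.i.d. The symbols $E$ and $\Pr$ refer to this distribution. Given a model $\{p_\theta(y^n|x^n):\theta\in\Theta\}$ and a penalty $L(\theta|x^n)$, let $\htheta$ attain the minimum in
\[
 R:=\min_{\theta\in\Theta}\Bigl\{\log\frac{p_*(y^n|x^n)}{p_\theta(y^n|x^n)}+L(\theta|x^n)\Bigr\}.
\]
Thus $R=\log(p_*/p_2)$ is the regret of $p_2:=p_{\htheta}\exp(-L(\htheta|x^n))$, and its mean is the redundancy. The loss is the \renyi divergence of order $\lambda\in(0,1)$,
\[
 d^n_\lambda(\theta):=-\frac{1}{1-\lambda}\log E\Bigl[\Bigl(\frac{p_\theta(y^n|x^n)}{p_*(y^n|x^n)}\Bigr)^{1-\lambda}\Bigr].
\]
We also put
\[
 F(\theta):=d^n_\lambda(\theta)-\log\frac{p_*(y^n|x^n)}{p_\theta(y^n|x^n)}.
\]
As in \cite{KT}, these quantities are taken to be well defined and measurable in the general setting. Throughout, $\beta,\epsilon\in(0,1)$ and $\lambda\in(0,1-\beta]$. The typical set $\tset$ can be any set of feature sequences with $\tprob:=\Pr(x^n\in\tset)>0$. We write $\cexp$ for the expectation given $x^n\in\tset$, and $I_A$ for the indicator of an event $A$.

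\section{Risk Validity and the Earlier Proof}\label{earlier}
The general theorems of \cite{KT} assume the following property for every $q_*$ in a given class. We need it only for the $q_*$ that generates the data.

\begin{definition}[$\epsilon$-risk validity \cite{KT}]
A penalty $L$ is $\epsilon$-risk valid if there are a countable set $\widetilde\Theta\subset\Theta$ and a function $\tilde L$ on it, neither depending on the data, such that $\sum_{t\in\widetilde\Theta}e^{-\beta\tilde L(t)}\le 1$ and
\[
 \sup_{\theta\in\Theta}\{F(\theta)-L(\theta|x^n)\}\le\sup_{t\in\widetilde\Theta}\{F(t)-\tilde L(t)\}
 \quad\text{for all $x^n\in\tset$ and all $y^n$.}
\]
\end{definition}

For lasso, \cite{KT} verifies this by the method of \cite{CB}, which is a form of Maurey's sampling argument \cite{Pis}. Each $\theta$ is rounded at random to a lattice carrying a code. The mean, absolute mean and covariance of the rounded vector are inserted into a multivariate Taylor expansion, and the lattice width is optimized. Because the \renyi divergence is not convex in random design, its Hessian has to be bounded in the semidefinite order. Lemmas 4--6 of \cite{KT} do so through a tilted distribution, a matrix inversion formula and Gaussian fourth moments. Section V-G of \cite{KT} notes that a closed form of the divergence, suggested by Barron, shortens the computation of the Hessian. That variant keeps the other steps, and it is the simplest earlier proof we know. We use the same closed form.

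Among later works, Brinda and Klusowski \cite{BK} treat arbitrary penalties on countable models, and Takeishi and Takeuchi \cite{TT} treat quantized estimators whose code does not depend on the features. Miyaguchi and Yamanishi \cite{MY} are closer to us in method, since they compare an $\ell_1$-penalized loss with a penalized quadratic. They construct a prior for minimax regret and assume a curvature bound in all directions, whereas we need one only along the axes.

\section{Main Results}\label{main}
\subsection{Bounds for General Supervised Learning}
Both bounds follow from the single inequality
\begin{equation}
 E\Bigl[I_{\tset}\sup_{\theta\in\Theta}e^{\beta(F(\theta)-L(\theta|x^n))}\Bigr]\le 1.\label{moment}
\end{equation}

\begin{theorem}[Theorems 7 and 8 of \cite{KT}]\label{general}
Every $\epsilon$-risk valid penalty satisfies \eqref{moment}. For any penalty satisfying \eqref{moment} and any $\tau>0$,
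\begin{align}
 \cexp d^n_\lambda(\htheta)&\le\cexp R+\frac1\beta\log\frac{1}{\tprob},\label{grisk}\\
 \Pr\bigl(d^n_\lambda(\htheta)-R\ge n\tau\bigr)&\le e^{-n\beta\tau}+1-\tprob.\label{gregret}
\end{align}
\end{theorem}

The next lemma is our key tool. It gives \eqref{moment} directly for $\ell_1$ penalties. We write $\partial_j$ for $\partial/\partial\theta_j$.

\begin{lemma}[translation lemma]\label{translation}
Let $f$ be a random $C^2$ function on $\RR^p$ with $Ee^{f(\theta)}\le1$ for each fixed $\theta$. Let $\delta>0$ be a constant and let $a_j,K_j$ be random variables. Suppose that, on an event $A$, we have $\limsup_{\|\theta\|_1\to\infty}f(\theta)/\|\theta\|_1\le0$ and
\[
 a_j>0,\qquad \partial_j^2f\ge-K_j,\qquad a_j\delta-\tfrac12K_j\delta^2\ge\log 4p\qquad(j=1,\dots,p).
\]
Then
\[
 E\Bigl[I_A\exp\max_{\theta}\Bigl\{f(\theta)-\sum_{j}a_j|\theta_j|\Bigr\}\Bigr]\le 2.
\]
\end{lemma}

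\subsection{Bounds for Lasso in Random Design}
Let $X$ be an $n\times p$ matrix with independent rows $x_i\sim N(0,\Sigma)$, where $\Sigma$ is non-singular. Let $Y=X\theta^*+\mathcal{E}$, where $\mathcal{E}\sim N(0,\sigma^2I_n)$ is independent of $X$. The model $p_\theta$ is $N(X\theta,\sigma^2I_n)$ with $\theta\in\RR^p$. Define
\[
 w_j:=\Bigl(\frac1n\sum_{i}x_{ij}^2\Bigr)^{1/2},\qquad
 \|\theta\|_{w,1}:=\sum_jw_j|\theta_j|,\qquad
 \tset:=\Bigl\{x^n:1-\epsilon\le\frac{w_j^2}{\Sigma_{jj}}\le1+\epsilon\text{ for all }j\Bigr\}.
\]
For the penalty $L(\theta|x^n)=n(\mu_1\|\theta\|_{w,1}+\mu_2)$, the estimator $\htheta$ is lasso with column normalization. The loss and the regret per sample are $d_\lambda:=d_\lambda^n/n$ and
\[
 r:=\frac Rn=\min_\theta\Bigl\{\frac{\|Y-X\theta\|_2^2-\|Y-X\theta^*\|_2^2}{2n\sigma^2}+\mu_1\|\theta\|_{w,1}+\mu_2\Bigr\}.
\]

\begin{theorem}[bounds for lasso]\label{lasso}
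Assume, as in Theorem 10 of \cite{KT}, that
\begin{equation}
 \mu_1\ge\sqrt{\frac{\log4p}{n\beta\sigma^2(1-\epsilon)}\cdot\frac{\lambda+8\sqrt{1-\epsilon^2}}{4}},\qquad
 \mu_2\ge\frac{\log2}{n\beta}.\label{mucond}
\end{equation}
Then, for any $\tau>0$,
\begin{align}
 \cexp d_\lambda(\htheta)&\le\cexp r+\frac{1}{n\beta}\log\frac1{\tprob},\label{lrisk}\\
 \Pr\bigl(d_\lambda(\htheta)\le r+\tau\bigr)&\ge\tprob-e^{-n\beta\tau}.\label{lregret}
\end{align}
\end{theorem}

To make the bounds explicit, put
\[
 J(s):=\frac n2(s-1-\log s),\qquad \eta:=e^{-J(1+\epsilon)},\qquad Q:=(1-2\eta)^p.
\]
Theorem 10 of \cite{KT} states \eqref{lrisk} and \eqref{lregret} with $Q$ in place of $\tprob$. It contains $\log(1-2\eta)$, so it presupposes $\eta<1/2$.

\begin{lemma}[probability of the typical set]\label{typical}
For every $j$ and $t>0$,
\begin{equation}
 \Pr\bigl(J(w_j^2/\Sigma_{jj})>t\bigr)\le e^{-t}.\label{tail}
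\end{equation}
Consequently, $\tprob\ge1-p\eta\ge1-pe^{-n\epsilon^2/7}$. If $\eta<1/2$, and either $\Sigma$ is diagonal or $Q\ge1/4$, then $\tprob\ge Q$.
\end{lemma}

Hence the regret bound holds for every $\Sigma$ with probability at least $1-(p+1)e^{-n\kappa}$, where $\kappa=\min\{\epsilon^2/7,\beta\tau\}$. Moreover, Theorem 10 of \cite{KT} follows exactly as stated if $\Sigma$ is diagonal or $Q\ge1/4$.

Lemma 2 of \cite{KT} asserts $\tprob\ge Q$ for all $\Sigma$. However, its proof factorizes $\tprob$ over the columns of $X$, which are independent only for diagonal $\Sigma$. The following supplement shows what is true in general. It is proved in the Appendix and is not used elsewhere.

\begin{theorem}[correlated features]\label{correlated}
Assume \eqref{mucond} and $\eta<1/2$.
\begin{itemize}
\item[(i)] For every non-singular $\Sigma$, \eqref{lregret} holds with $Q$ in place of $\tprob$, and
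\[
 Ed_\lambda(\htheta)\le Er+\frac1{n\beta}\log\frac1Q.
\]
\item[(ii)] For some $n,p,\epsilon,\theta^*$ and non-singular $\Sigma$, \eqref{lrisk} is false with $Q$ in place of $\tprob$.
\end{itemize}
\end{theorem}

\section{Proofs of Theorems and Lemmas}\label{proofs}
\subsection{Proof of Theorem \ref{general}}
We follow the usual argument of BC theory, as found in \cite{BHLL,KT,BK}.
\begin{proof}
By definition, $Ee^{(1-\lambda)F(\theta)}=1$. Since $\beta\le1-\lambda$, Jensen's inequality gives
\begin{equation}
 Ee^{\beta F(\theta)}\le1\quad\text{for each fixed }\theta.\label{pointwise}
\end{equation}
For an $\epsilon$-risk valid penalty, the integrand of \eqref{moment} is at most $\sum_te^{-\beta\tilde L(t)}e^{\beta F(t)}$, whose mean is at most one.

Now assume \eqref{moment} and put
\[
 \Delta:=\beta\bigl(d^n_\lambda(\htheta)-R\bigr)=\beta\bigl(F(\htheta)-L(\htheta|x^n)\bigr).
\]
Then $E[I_{\tset}e^\Delta]\le1$. Jensen's inequality gives $\cexp\Delta\le\log(1/\tprob)$, which is \eqref{grisk}. Markov's inequality gives $\Pr(x^n\in\tset,\ \Delta\ge n\beta\tau)\le e^{-n\beta\tau}$, which implies \eqref{gregret}.
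\end{proof}

\subsection{Proof of Lemma \ref{translation}}
\begin{proof}
Fix an outcome in $A$. Center the penalty at $t\in\RR^p$ and define
\[
 M(t):=\max_\theta\Bigl\{f(\theta)-\sum_ja_j|\theta_j-t_j|\Bigr\}.
\]
Choose $0<\gamma<\min\{a_1,\dots,a_p,1/\delta\}$. By the growth assumption, $f(\theta)\le C+\gamma\|\theta\|_1$ for some $C$. Hence the maximum is attained, and $M(t)\le C+\gamma\|t\|_1$.

Suppose that $M(t)>f(t)$. Then a maximizer $\theta$ has $\theta_j\ne t_j$ for some $j$. Let $v$ be the $j$th unit vector multiplied by the sign of $\theta_j-t_j$. By the first-order condition, the derivative of $f$ at $\theta$ in the direction $v$ equals $a_j$. Therefore
\begin{equation}
 f(\theta+\rho v)\ge f(\theta)+a_j\rho-\tfrac12K_j\rho^2\qquad(\rho\ge0).\label{taylor}
\end{equation}
Translating both $\theta$ and $t$ by $\delta v$ leaves the penalty unchanged, so
\[
 M(t+\delta v)\ge M(t)+\log4p.
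\]

Start from $t_0=0$ and repeat this move as long as $M(t_k)>f(t_k)$. After $k$ moves,
\[
 M(0)+k\log4p\le M(t_k)\le C+\gamma\delta k.
\]
Since $\gamma\delta<1<\log4p$, the walk stops. At its end $M(t_k)=f(t_k)$, and so
\begin{equation}
 e^{M(0)}\le(4p)^{-k}e^{f(t_k)}.\label{endpoint}
\end{equation}
Bound the right side by its sum over all finite walks from $0$ with steps of length $\delta$ along the axes. This family is not random and has $(2p)^k$ members with $k$ steps. Thus
\[
 E[I_Ae^{M(0)}]\le\sum_{k\ge0}(2p)^k(4p)^{-k}=2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{lasso}}\label{lassoproof}
\begin{proof}
Replacing $x_{ij},Y,\theta_j,\mu_1$ by $x_{ij}/\sqrt{\Sigma_{jj}},\ Y/\sigma,\ \sqrt{\Sigma_{jj}}\,\theta_j/\sigma,\ \sigma\mu_1$, we may assume $\sigma=1$ and $\Sigma_{jj}=1$. We apply Lemma \ref{translation} to $f=\beta F$, for which \eqref{pointwise} holds.

For one sample, the mean of $(p_\theta/p_*)^{1-\lambda}$ given $x$ is $\exp(-\lambda(1-\lambda)(x^T(\theta-\theta^*))^2/2)$. Since $Ee^{-sZ^2/2}=(1+s)^{-1/2}$ for $Z\sim N(0,1)$, we obtain
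\begin{equation}
 d_\lambda(\theta)=\frac{\log\bigl(1+\lambda(1-\lambda)\|\theta-\theta^*\|_\Sigma^2\bigr)}{2(1-\lambda)},\qquad\|u\|_\Sigma^2:=u^T\Sigma u.\label{closed}
\end{equation}
The growth assumption follows, because $F(\theta)\le nd_\lambda(\theta)+\|\mathcal{E}\|_2^2/2$.

As a function of $\theta_j$ alone, the argument of the logarithm is $\lambda(1-\lambda)(c+s^2)$, where $s$ is a translate of $\theta_j$ and $c\ge1/(\lambda(1-\lambda))$. The identity
\[
 \frac{d^2}{ds^2}\log(c+s^2)+\frac1{4c}=\frac{(s^2-3c)^2}{4c(c+s^2)^2}
\]
gives $\partial_j^2d_\lambda\ge-\lambda/8$. Also $\partial_j^2\log p_\theta(y^n|x^n)=-nw_j^2$. Hence we can take $K_j:=n\beta(w_j^2+\lambda/8)$.

Let $\ell:=\log4p$ and $w_\pm:=\sqrt{1\pm\epsilon}$, and set
\begin{equation}
 b:=w_+w_-+\frac\lambda8,\qquad\mu:=\frac1{w_-}\sqrt{\frac{2b\ell}{n\beta}},\qquad\delta:=\frac{\mu w_-}{b},\qquad a_j:=n\beta\mu w_j.\label{choice}
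\end{equation}
Condition \eqref{mucond} says $\mu_1\ge\mu$ and $n\beta\mu_2\ge\log2$, so
\begin{equation}
 \beta\bigl(F(\theta)-L(\theta|x^n)\bigr)\le f(\theta)-\sum_ja_j|\theta_j|-\log2.\label{compare}
\end{equation}
On $\tset$ we have $w_-\le w_j\le w_+$, hence $w_j^2+\lambda/8\le bw_j/w_-$, and therefore
\begin{equation}
 a_j\delta-\frac12K_j\delta^2=\ell\Bigl(\frac{2w_j}{w_-}-\frac{w_j^2+\lambda/8}{b}\Bigr)\ge\ell\,\frac{w_j}{w_-}\ge\ell.\label{gain}
\end{equation}
Lemma \ref{translation} and \eqref{compare} now give \eqref{moment}, and Theorem \ref{general} completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{typical}}
Inequality \eqref{tail} is the two-sided Chernoff bound without its factor $2$, and a change of scale proves it. Finer results on gamma tails can be found in \cite{Har}.
\begin{proof}
The variable $W=w_j^2/\Sigma_{jj}$ has density $\varphi(z)\propto z^{n/2-1}e^{-nz/2}$, which satisfies
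\[
 s\varphi(sz)=e^{-J(s)}e^{-n(s-1)(z-1)/2}\varphi(z).
\]
Let $s_-<1<s_+$ be the solutions of $J(s)=t$. Integrating over $z>1$ with $s=s_+$, and over $z<1$ with $s=s_-$, gives
\[
 \Pr(W>s_+)\le e^{-t}\Pr(W>1),\qquad\Pr(W<s_-)\le e^{-t}\Pr(W<1).
\]
Their sum is \eqref{tail}.

Since $J(1-\epsilon)\ge J(1+\epsilon)$, each column violates its constraint with probability at most $\eta$. Thus $\tprob\ge1-p\eta$, and $\tprob\ge(1-\eta)^p$ for diagonal $\Sigma$. Further,
\[
 J(1+\epsilon)=\frac{n\epsilon^2}2\int_0^1\frac{s\,ds}{1+\epsilon s}\ge\frac{n\epsilon^2}{2}(1-\log2)\ge\frac{n\epsilon^2}7.
\]
Finally, $Q\le e^{-2p\eta}$ for $\eta<1/2$. So $Q\ge1/4$ implies $p\eta\le\log2$, and $1-s\ge e^{-2s}$ on $[0,\log2]$ by convexity.
\end{proof}

\subsection{Some Remarks on the Proof}
The count $(2p)^k$ is the one used in \cite{CB} to check Kraft's inequality, and the constant $\lambda/8$ is that of \cite{KT}. The new ingredient is the translation step, which reaches \eqref{endpoint} without approximating any parameter. Replacing sampling by successive coordinate moves is in the spirit of greedy approximation \cite{Jon}, although here it is the center of the penalty that moves.

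We did not use $\epsilon$-risk validity for lasso, but it follows as a by-product. Since $k\ge\|t_k\|_1/\delta$, inequality \eqref{endpoint} establishes it with $\widetilde\Theta=\delta\mathbb{Z}^p$ and $\beta\tilde L(t)=\log2+(\|t\|_1/\delta)\log4p$. This recovers Lemma 1 of \cite{KT}.

The same lemma justifies reading $R$ as a difference of codelengths. Condition on $x^n$, delete any zero columns, and rescale so that $\sigma=w_j=1$. Lemma \ref{translation} with $f=\log(p_\theta/p_*)$, $K_j=n$, $a_j=n\mu_1$ and $\delta=\mu_1$ gives $\int p_2(y^n|x^n)\,dy^n\le2e^{-n\mu_2}\le1$.

\section{Conclusion}\label{conclusion}
The MDL bounds for lasso with Gaussian random design follow from a first-order condition, a scalar curvature bound and a geometric series. In the proof of Theorem \ref{lasso}, normality of the features enters only through \eqref{closed}. The argument therefore applies, with the corresponding constant, to any design whose \renyi divergence grows sublinearly and has second derivatives bounded below along the axes.

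\appendix[Correlated Features]
\subsection{Proof of Theorem \ref{correlated} (i)}
When $Q$ is small, the typical set may be too rare to condition on. We instead charge a cost for each atypical column. Costs add in expectation, so independence is not needed.
\begin{proof}
Recall that $\Delta=n\beta(d_\lambda(\htheta)-r)$. It suffices to find a random variable $H\ge0$ with
\begin{equation}
 Ee^{\Delta-H}\le1,\qquad EH\le2p\eta.\label{soft}
\end{equation}
Indeed, $2p\eta\le\log(1/Q)$, so Jensen's inequality gives $E\Delta\le EH\le\log(1/Q)$ and
\[
 \Pr(\Delta\le t)\ge E\bigl[e^{-H}(1-e^{\Delta-t})\bigr]\ge e^{-EH}-e^{-t}\ge Q-e^{-t}.
\]

Keep the normalization, $f$, $K_j$ and $w_+$ of Section \ref{lassoproof}, but use \eqref{choice} with
\[
 \ell:=\log\bigl(4\min\{p,1/\eta\}\bigr),\qquad w_-:=\max\{\sqrt{1-\epsilon},1/2\}.
\]
This does not increase $\mu$, so \eqref{compare} remains valid. Writing $(s)^+=\max\{s,0\}$, define
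\[
 h(w):=2\ell\Bigl(\log\frac{w_-}w\Bigr)^++\frac{\ell\,((w-w_+)^+)^2}{w_+w_-},\qquad H:=\sum_jh(w_j)+0.6\,p\eta.
\]

\emph{First inequality in \eqref{soft}.}
Maximize $f(\theta)-a_j|\theta_j|$ over $\theta_j$ alone. If the maximizer is not zero, move it away from zero to the nearest multiple $k\delta$. By \eqref{taylor} with $\rho\le\delta$, the maximum is at most $f(\theta)|_{\theta_j=k\delta}-c_j(k)$, where
\[
 c_j(k):=a_j\delta|k|-\frac12K_j\delta^2=\ell\Bigl(\frac{2|k|w_j}{w_-}-\frac{w_j^2+\lambda/8}b\Bigr)\qquad(k\ne0).
\]
Put $c_j(0):=0$. Treating the coordinates in turn, we get
\begin{equation}
 \Delta\le\sup_{z\in\mathbb{Z}^p}\Bigl\{f(\delta z)-\sum_jc_j(z_j)\Bigr\}-\log2.\label{grid}
\end{equation}
We claim that $c_j(k)\ge\ell(1+2\log|k|)-h(w_j)$ for $k\ne0$. If $w_j\le w_-$, this follows from $w_j^2+\lambda/8\le b$ and from $s\ge1+\log s$ at $s=|k|w_j/w_-$. If $w_j\ge w_-$, then $c_j(k)\ge c_j(1)+2\ell\log|k|$, so we may take $k=1$. For $w_j\le w_+$ the claim is then \eqref{gain}. For $w_j>w_+$ we have $(w_j^2+\lambda/8)/b\le w_j^2/(w_+w_-)$, and so
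\[
 c_j(1)\ge\ell\,\frac{w_+^2-(w_j-w_+)^2}{w_+w_-}\ge\ell-h(w_j).
\]
This proves the claim. Exponentiate \eqref{grid}, replace the supremum by a sum, and use \eqref{pointwise}. With Riemann's function $\zeta$, the result is
\[
 Ee^{\Delta-\sum_jh(w_j)}\le\tfrac12\bigl(1+2e^{-\ell}\zeta(2\ell)\bigr)^p\le\tfrac12\exp\bigl(2pe^{-\ell}\zeta(2\ell)\bigr).
\]
If $p\eta\le1$, then $e^{-\ell}=1/(4p)$ and $\zeta(2\ell)\le\zeta(5/2)<2\log2$, so the right side is at most $1$. Otherwise $e^{-\ell}=\eta/4<1/8$ and $\zeta(2\ell)\le\zeta(4)<1.2$, so it is at most $e^{0.6p\eta}$. In both cases $Ee^{\Delta-H}\le1$.

\emph{Second inequality in \eqref{soft}.}
Since $\eta<1/2$ and $\epsilon-\log(1+\epsilon)\le(1-\log2)\epsilon$, we have $\ell\le3\log(1/\eta)\le0.461\,n\epsilon$. The choice of $w_-$ gives
\[
 1-w_-^2\ge\tfrac34\epsilon,\qquad w_+w_-\ge\tfrac{\sqrt7}4,\qquad J(w_-^2)\ge J(w_+^2)=\log(1/\eta),
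\]
where the last inequality uses $J(1/4)>J(2)$ when $w_-=1/2$. Integrating $\frac{d}{dw}J(w^2)=n(w-1/w)$ from $w_-$ or from $w_+$ yields
\[
 J(w^2)-\log\frac1\eta\ge
 \begin{cases}
  \frac34n\epsilon\log(w_-/w),&w\le w_-,\\[2pt]
  \frac12n(w-w_+)^2,&w\ge w_+.
 \end{cases}
\]
Both $0.461\cdot8/3$ and $0.461\cdot8/\sqrt7$ are less than $1.4$. Hence $h(w)\le1.4\,(J(w^2)-\log(1/\eta))^+$ for all $w>0$. By \eqref{tail},
\[
 Eh(w_j)\le1.4\int_{\log(1/\eta)}^\infty e^{-t}dt=1.4\,\eta,
\]
and so $EH\le2p\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{correlated} (ii)}
We construct a design whose typical set hides a large signal.
\begin{proof}
Take $n=100$, $\epsilon=1/5$ and $\sigma=1$, so that $\eta<0.42$. Let $U$ be a finite $1/8$-net of the unit sphere of $\RR^n$ and let $p=3|U|$. Fix $\lambda,\beta,\mu_1,\mu_2$ satisfying the assumptions. Then $Q>0$ is fixed as well. For $0<\gamma<1/5$, put $t:=(1/2-5\gamma/4)^{1/2}>1/2$.

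Let $G\in\RR^{n\times n}$ and $g\in\RR^n$ have independent $N(0,1/n)$ entries, and put $v:=tg$. Let the columns of $X/\sqrt n$ be $Gu$, $Gu+v$ and $Gu-v$ for $u\in U$. The rows of $X$ are i.i.d. centered Gaussian vectors, for the moment with a singular covariance. The typical set has positive probability, because all its constraints hold strictly at $g=0$, $G=(6/5-\gamma/2)^{1/2}I_n$. On this set,
\[
 \tfrac45\le\|Gu\|_2^2\le\tfrac65,\qquad\tfrac65-\gamma\le\|Gu\pm v\|_2^2\le\tfrac95\qquad(u\in U).
\]
By the net property, the singular values of $G$ are at most $\frac87\sqrt{6/5}$ and at least $\sqrt{4/5}-\frac17\sqrt{6/5}>0.7$. Hence some $u\in U$ satisfies $v^TGu\ge\frac78\|G^Tv\|_2\ge\frac12\|v\|_2$. For this $u$, the constraints imply
\[
 \tfrac45+\|v\|_2+\|v\|_2^2\le\tfrac95,\qquad\tfrac65-\gamma\le\tfrac65-\|v\|_2+\|v\|_2^2.
\]
The first gives $\|v\|_2\le2/3$, and then the second gives $\|v\|_2\le3\gamma$.

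Choose $\theta^*$ with two nonzero entries $\pm1/\gamma$ so that $X\theta^*/\sqrt n=v/\gamma$. Then $\|\theta^*\|_\Sigma\ge1/(2\gamma)$, whereas $\|X\theta^*\|_2^2\le9n$ on the typical set. Now add independent $N(0,s^2)$ noise to the entries of $X$. This makes $\Sigma$ non-singular and does not decrease $\|\theta^*\|_\Sigma$. As $s\to0$, the indicator of the typical set converges almost surely, since each $w_j$ has a continuous distribution. By dominated convergence, we can fix $s>0$ with $\cexp\|X\theta^*\|_2^2\le10n$.

Comparing $\htheta$ with $\theta=0$ gives
\[
 \cexp r\le5+\mu_2,\qquad\mu_1\cexp\|\htheta\|_{w,1}\le\frac{\cexp\|Y\|_2^2}{2n}\le\frac{11}2.
\]
On the typical set, $\|\htheta\|_\Sigma\le\sum_j\sqrt{\Sigma_{jj}}\,|\htheta_j|\le\sqrt{5/4}\,\|\htheta\|_{w,1}$, so $\cexp\|\htheta\|_\Sigma\le7/\mu_1$. By Markov's inequality, $\|\htheta-\theta^*\|_\Sigma\ge1/(2\gamma)-14/\mu_1$ with conditional probability at least $1/2$. By \eqref{closed}, $\cexp d_\lambda(\htheta)\to\infty$ as $\gamma\to0$, while $\cexp r+(n\beta)^{-1}\log(1/Q)$ stays bounded above.
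\end{proof}

\end{document}
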